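\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,longtable}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cone}{{\mathrm c}}
\newcommand{\hf}{\tfrac12}
\newcommand{\nint}[1]{\left\langle #1\right\rangle}

\title[Infinitely many non-recursively free plane arrangements]
{Infinitely many free but not recursively free plane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

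\begin{document}

\begin{abstract}
Abe, Cuntz, Kawanoue and Nozawa proved that free arrangements of at most $12$
planes in $\bC^3$ are recursively free, and that this fails for $13$ planes.
We show that it fails for infinitely many cardinalities. For every
sufficiently large $n\equiv 11$ or $51 \pmod{60}$ we construct a free
arrangement of $n$ planes, defined over $\bQ$, which loses its freeness
whenever one plane is added or deleted. In the other direction, a free
arrangement with exponents $(1,d_1,d_2)$ and $\min(d_1,d_2)\leq5$ is
recursively free, whatever its cardinality. The proofs need no computer.
\end{abstract}

\maketitle

\section{Introduction}

Terao's addition-deletion theorem is the usual means of producing free
arrangements, and one would like to know how many of them it reaches.
Throughout this paper we consider central arrangements of planes in $\bC^3$.
Such an arrangement is \emph{recursively free} if it is joined to the empty
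arrangement by a chain of free arrangements in which neighbors differ by one
plane. We call a non-empty free arrangement \emph{isolated} if no arrangement
differing from it by exactly one plane is free. An isolated arrangement is
clearly not recursively free.

The first free arrangement that is not recursively free was found by Cuntz and
Hoge \cite{CH}. It has $27$ planes. Abe, Cuntz, Kawanoue and Nozawa
\cite{ACKN} then showed that the least possible cardinality is $13$, and gave
one-parameter families with $13$ and $15$ planes. M\"ucksch \cite{M} determined
the recursively free reflection arrangements. In rank three the only exception
is that of the group $G_{27}$, with $45$ planes. As far as we know, these
sporadic examples have left it open whether every sufficiently large free
arrangement in $\bC^3$ is recursively free. The second part of our main theorem
gives a negative answer.

\begin{thm}\label{Main}
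\begin{enumerate}
\item Let $\cA$ be a free arrangement in $\bC^3$ with
$\exp(\cA)=(1,d_1,d_2)$. If $\min(d_1,d_2)\leq5$, then $\cA$ is recursively
free.
\item For every sufficiently large integer $n$ with $n\equiv11$ or
$51\pmod{60}$, there is an isolated free arrangement of $n$ planes in $\bC^3$,
defined over $\bQ$, with exponents $(1,\frac{n-1}2,\frac{n-1}2)$.
\end{enumerate}
\end{thm}

\begin{cor}
Infinitely many intersection lattices of rank three are realized over $\bQ$ by
free arrangements that are not recursively free. The cardinalities of these
arrangements form a set of lower density at least $1/30$.
\end{cor}

Part (1) contains the recursive freeness of free arrangements with at most $12$
planes. It is a short consequence of that result and an inequality of Langer
\cite{L}. The bound $5$ is optimal, since the example with $13$ planes has
exponents $(1,6,6)$. Most of the paper is devoted to part (2).

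Recent work on free arrangements in $\bC^3$ has centered on Terao's problem,
which asks whether freeness depends only on the intersection lattice. The
answer is affirmative when $\min(d_1,d_2)\leq5$ by Abe
\cite[Corollary 5.5]{A}. It is also affirmative for at most $14$ planes by
Barakat and K\"uhne \cite{BK}, for $15$ and $16$ planes by Anghel and Stan
\cite{AS}, and for $17$ planes by Monteiro, S\'a Earp and Silva \cite{MSS}.
In \cite{AS}, a form of Langer's inequality is used to restrict the exponents,
much as in our proof of (1).

As in \cite{CH} and \cite{ACKN}, we rule out additions and deletions by counting
the intersection points on every line of the projective plane. Our arrangements
are cones over finite pieces of one doubly periodic line arrangement with eight
directions. The shape of the pieces is chosen so that the counts that matter,
measured from half the number of lines, do not change as the piece grows. To
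prove freeness, we compare our arrangement with a second one that has the same
Ziegler restriction and is free by a criterion of Abe.

The construction does not reach all cardinalities, and we leave the following
question open.

\begin{prob}
Is there a free but not recursively free arrangement of $n$ planes in $\bC^3$
for every sufficiently large $n$?
\end{prob}

The paper is arranged as follows. In \S\ref{prel} we collect the results on
freeness that we need and four counting lemmas. We prove Theorem \ref{Main} (1)
in \S\ref{small} and Theorem \ref{Main} (2) in \S\ref{family}.

\section{Preliminaries}\label{prel}

\subsection{Basic facts on arrangements}
We follow the terminology of \cite{OT}. For a central arrangement $\cA$ in
$\bC^3$ and a linear plane $H$, which may or may not belong to $\cA$, put
$n_{\cA,H}=|\{H\cap H'\mid H'\in\cA,\ H'\neq H\}|$.

Let $\cB$ be a finite set of affine lines in $\bC^2$, and let $\cone\cB$ be its
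cone. For an affine line $L$, let $n_\cB(L)$ be the number of points of $\bC^2$
at which $L$ meets a line of $\cB\setminus\{L\}$. Thus
$n_{\cone\cB,\cone L}=n_\cB(L)+1$. Let $\cB_P$ be the set of lines of $\cB$
through $P$, and put
\[
b_2(\cB)=\sum_{P\in\bC^2}\max(|\cB_P|-1,0),\qquad
q(\cB)=b_2(\cB)-\tfrac14|\cB|^2 .
\]
Then $\chi(\cone\cB,t)=(t-1)(t^2-|\cB|t+b_2(\cB))$, and
$b_2(\cB\cup\{L\})=b_2(\cB)+n_\cB(L)$ for $L\notin\cB$.

\begin{thm}[Terao, see {\cite[\S4.3 and Theorem 4.137]{OT}}]\label{ad}
Let $\cA$ be free with exponents $(1,d_1,d_2)$ and $|\cA|\geq2$. Then
$\chi(\cA,t)=(t-1)(t-d_1)(t-d_2)$. The arrangement obtained from $\cA$ by adding
or deleting a plane $H$ is free if and only if
$n_{\cA,H}\in\{d_1+1,d_2+1\}$. In that case one of $d_1,d_2$ increases or
decreases by one, respectively.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.2]{A}}, see also \cite{FV}]\label{abe}
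\begin{enumerate}
\item Suppose that $\chi(\cone\cB,t)=(t-1)(t-d_1)(t-d_2)$ with
$d_1,d_2\in\bZ_{\geq0}$. If some affine line $L$, in $\cB$ or not, satisfies
$n_\cB(L)\in\{d_1,d_2\}$, then $\cone\cB$ is free.
\item If $\cA$ is free with exponents $(1,d_1,d_2)$ and $d_1\leq d_2$, then
every $H\in\cA$ satisfies $n_{\cA,H}\leq d_1+1$ or $n_{\cA,H}=d_2+1$.
\end{enumerate}
\end{thm}

The Ziegler restriction of $\cone\cB$ onto the plane at infinity is the
multiarrangement in $\bC^2$ formed by the directions of $\cB$, each counted with
the number of lines of $\cB$ in that direction.

\begin{thm}[{\cite[Theorem 3.2]{Y}}]\label{yoshinaga}
Let $(e_1,e_2)$ be the exponents of this multiarrangement. Then $\cone\cB$ is
free if and only if $b_2(\cB)=e_1e_2$.
\end{thm}

We use these theorems in the following form.

\begin{lem}\label{criterion}
Suppose that $|\cB|=2h$ with $h\in\bZ_{>0}$, and that $q(\cB)=0$.
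\begin{enumerate}
\item Let $\cB'$ have as many lines as $\cB$ in every direction. If $q(\cB')=0$
and $n_{\cB'}(L)=h$ for some line $L$, then $\cone\cB$ is free with exponents
$(1,h,h)$.
\item If $\cone\cB$ is free, $\cB$ has at most $h$ directions, and
$n_\cB(L)\neq h$ for every affine line $L$, then $\cone\cB$ is isolated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both cones have characteristic polynomial $(t-1)(t-h)^2$, and $\cone\cB'$ is
free by Theorem \ref{abe}. They have the same $b_2$ and the same Ziegler
restriction at infinity. Hence $\cone\cB$ is free by Theorem \ref{yoshinaga}.

(2) No plane $H$, including the one at infinity, has $n_{\cone\cB,H}=h+1$. Apply
Theorem \ref{ad}.
\end{proof}

\subsection{Counting lemmas}
For $t\in\bR\setminus(\hf+\bZ)$, let $\nint t$ denote the integer nearest to $t$.

\begin{lem}\label{nearest}
Let $\Gamma$ be $\bZ$ or $\hf+\bZ$, let $j\in\{3,5\}$, and let
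$E\in\Gamma+\hf$ be positive. Then the interval $(0,E)$ contains
$\nint{(j-1)E/j}$ points of $\Gamma\setminus j\Gamma$.
\end{lem}

\begin{proof}
Both numbers increase by $j-1$ when $E$ increases by $j$. For $E\leq j$ they
agree by inspection.
\end{proof}

The next lemma is a one-dimensional instance of the Kneser--Poulsen principle.

\begin{lem}\label{intervals}
Given finitely many $\lambda_i\in\bR$ and $\rho_i>0$, the measure of
$\bigcup_i[\lambda_i\gamma-\rho_i,\lambda_i\gamma+\rho_i]$ is a non-decreasing
function of $\gamma\geq0$.
\end{lem}

\begin{proof}
The function is continuous and piecewise linear. Suppose that the right end of a
component comes from the index $i$ and its left end from $j$. Adding
$\lambda_i\gamma+\rho_i\geq\lambda_j\gamma+\rho_j$ and
$\lambda_i\gamma-\rho_i\geq\lambda_j\gamma-\rho_j$ gives
$\lambda_i\geq\lambda_j$ for $\gamma>0$. So the component contributes
$\lambda_i-\lambda_j\geq0$ to the derivative.
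\end{proof}

\begin{lem}\label{pick}
Let $\Pi=-\Pi$ be a closed convex polygon with vertices in $\bZ^2$, let
$\Pi^\circ$ be its interior, and let $v\in\bR^2$. Then
\[
|(v+\bZ^2)\cap\Pi|+|(v+\bZ^2)\cap\Pi^\circ|=
2\operatorname{area}(\Pi)+
\begin{cases}2&(v\in\bZ^2),\\0&(v\notin\bZ^2).\end{cases}
\]
\end{lem}

\begin{proof}
For $v\in\bZ^2$ this is Pick's formula. Otherwise, tile $\Pi$ by lattice
parallelograms. None of their vertices lies in $v+\bZ^2$. Counting points on
edges with weight $\hf$, each parallelogram contains as many points of
$v+\bZ^2$ as its area, since it is a fundamental domain for a sublattice of
$\bZ^2$. Now sum over the tiles.
\end{proof}

The last lemma is due to Rogers, see \cite[Chapter V]{HR}. We recall its proof.

\begin{lem}\label{rogers}
If $G_1,\ldots,G_r$ are finite subgroups of $\bQ/\bZ$ and $g_i\in\bQ/\bZ$, then
$|\bigcup_i(g_i+G_i)|\geq|\bigcup_iG_i|$.
\end{lem}

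\begin{proof}
All the cosets lie in one finite cyclic group, and each is a product of cosets
in the primary components. Fix a prime and replace the corresponding component
of every $g_i$ by $0$. Subgroups of a cyclic group of prime power order are
nested. Hence, for fixed values of the other coordinates, the fiber of the union
does not become larger. Repeat this for every prime.
\end{proof}

\section{Arrangements with a small exponent}\label{small}

We prove Theorem \ref{Main} (1) by induction on $n=|\cA|$. Let $d_1\leq d_2$ and
$d_1\leq5$. For $n\leq12$ the assertion is contained in
\cite[Theorem 1.1]{ACKN}, so let $n\geq13$.

If some $H\in\cA$ has $n_{\cA,H}\in\{d_1+1,d_2+1\}$, then $\cA\setminus\{H\}$ is
free and again satisfies the hypothesis, and we are done. Otherwise
$n_{\cA,H}\leq d_1\leq5$ for all $H\in\cA$ by Theorem \ref{abe} (2). View $\cA$
as an arrangement of projective lines. It is not a pencil, since
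$d_1\geq n_{\cA,H}\geq1$. So every intersection point is missed by some line of
$\cA$, and therefore has multiplicity at most $5$. Langer's inequality
\cite[Proposition 11.3.1]{L} says that if no point has multiplicity greater than
$2n/3$, then the multiplicities of the intersection points add up to at least
$n^2/3+n$. Thus
\[
\frac{n^2}3+n\leq\sum_{H\in\cA}n_{\cA,H}\leq5n ,
\]
contrary to $n\geq13$. \qed

\section{Arrangements with $60k+11$ and $60k-9$ hyperplanes}\label{family}

\subsection{Definition of $\cA_k^\pm$}
For positive $e,m,r\in\hf\bZ$, put
\[
I(e)=\{c\in e+\hf+\bZ\mid|c|<e\},\qquad
T(m,r)=\{c\in m\pm\tfrac16+\bZ\mid|c|<r\}.
\]
Then $|I(e)|=2e$. Exactly one point of $m\pm\frac16+\bZ$ lies between two
consecutive points of $\hf\bZ$, so $|T(m,r)|=4r$.

\begin{defn}
A vector $z=(m,s,r;\ m',s',r';\ p,u;\ l,l')\in(\hf\bZ)^{10}$ is
\emph{admissible} if, modulo $\bZ$,
\[
m'\equiv s\equiv l\equiv m+\hf,\qquad s'\equiv l'\equiv m,\qquad
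p\equiv0,\qquad u\equiv\hf .
\]
If moreover all entries are positive, $\cB(z)$ is the arrangement of the lines
\[
\begin{array}{rl}
x=c,& c\in I(m)\cup I(s)\cup T(m,r),\\
y=c,& c\in I(m')\cup I(s')\cup T(m',r'),\\
x\pm y=c,& c\in I(p)\cup I(u),\\
2x\pm y=c,& c\in I(l),\\
x\pm2y=c,& c\in I(l').
\end{array}
\]
\end{defn}

The arrangement $\cB(z)$ is invariant under $(x,y)\mapsto(\pm x,\pm y)$ and
contains both coordinate axes. Exchanging $x$ and $y$ exchanges $m,s,r,l$ with
$m',s',r',l'$. We have $|\cB(z)|=2h(z)$, where
\[
h(z)=m+s+2r+m'+s'+2r'+2p+2u+2l+2l'.
\]

In the coordinates $X=x-m-\hf$ and $Y=y-m'-\hf$, the arrangement $\cB(z)$ is a
finite part of a $\bZ^2$-periodic arrangement $\cP$. We sort the lines of $\cP$
into ten \emph{types}, named after the entries of $z$. All congruences from now
on are modulo $\bZ$.
\[
\begin{array}{lll}
m:\ X\equiv0,& s:\ X\equiv\hf,& r:\ X\equiv\pm\tfrac13,\\[2pt]
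m':\ Y\equiv0,& s':\ Y\equiv\hf,& r':\ Y\equiv\pm\tfrac13,\\[2pt]
p:\ X\pm Y\equiv0,& u:\ X\pm Y\equiv\hf,&\\[2pt]
l:\ 2X\pm Y\equiv0,& l':\ X\pm2Y\equiv0.&
\end{array}
\]
The \emph{level} of a line of $\cP$ is the right-hand side $c$ of its equation in
$x$ and $y$. A line of type $e$ belongs to $\cB(z)$ exactly when $|c|$ is less
than the entry $z_e$.

We fix the four vectors
\begin{align*}
w&=(\tfrac72,\tfrac32,\hf;\ \tfrac72,\tfrac32,\hf;\ 3,1;\ \tfrac52,\tfrac52),
&h(w)&=30,\\
z_0&=(0,\hf,0;\ \hf,0,0;\ 0,\hf;\ \hf,0),&h(z_0)&=3,\\
z_1&=(1,\hf,\hf;\ \hf,0,0;\ 1,-\hf;\ -\hf,1),&h(z_1)&=5,\\
z_2&=(1,\hf,\hf;\ \hf,0,0;\ 0,\hf;\ -\hf,1),&h(z_2)&=5.
\end{align*}
Let $\cZ$ be the finite set of admissible vectors with $m\in\bZ$ whose entries
all lie in $[-5,5]$. It contains $\pm z_0$, $\pm z_1$ and $\pm z_2$. For
$\zeta\in\cZ$ and $k\in\bZ$, the vector $kw+\zeta$ is admissible. Define
\[
\cB_k^\pm=\cB(kw\pm z_1),\qquad \cA_k^\pm=\cone\cB_k^\pm,\qquad
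h_k^\pm=30k\pm5 .
\]
Then $\cA_k^\pm$ is defined over $\bQ$, $|\cA_k^+|=60k+11$ and
$|\cA_k^-|=60k-9$. So Theorem \ref{Main} (2) follows from the next proposition
and Lemma \ref{criterion} (2).

\begin{prop}\label{Descrip}
The following hold for all sufficiently large $k$.
\begin{enumerate}
\item $\chi(\cA_k^\pm,t)=(t-1)(t-h_k^\pm)^2$.
\item $\cA_k^\pm$ is free.
\item No affine line $L\subset\bC^2$ satisfies $n_{\cB_k^\pm}(L)=h_k^\pm$.
\end{enumerate}
\end{prop}

For the rest of the paper $k$ is assumed to be sufficiently large. We make no
attempt to estimate the threshold.

\begin{rem}
The eight directions and the vector $w$ were suggested by restricting the
extended Catalan arrangement of type $E_8$, which is free by \cite{Y2}, to a
flat of type $2A_2+2A_1$. This plays no role in the proofs.
\end{rem}

\subsection{Intersection numbers}
Put $\sigma(t)=\nint{t-\frac16}+\nint{t+\frac16}$. This function is odd, and
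$\sigma(t+1)=\sigma(t)+2$. For an admissible $z$, with entries of any sign, and
a level $c$ of the relevant type, define
\begin{align*}
N_m(z,c)&=6c+2l+2u+4r',\\
N_s(z,c)&=8c+2l+2l'+2p+4r',\\
N_r(z,c)&=6c+2m'+2s'+2p+2l+2\nint{\tfrac{3c+l'}2+u},\\
N_p(z,c)&=6c+l+l'+s+s'+2u+2r+2r',\\
N_u(z,c)&=4c+m+m'+l+l'+2p+2r+2r'
 +\nint{\tfrac{4c+2l}3}+\nint{\tfrac{4c+2l'}3},\\
N_l(z,c)&=3c+3m+p+s+s'+u+2r-\nint{\tfrac{c-l}2}+\nint{\tfrac{4c+2l'}3}\\
&\qquad+\sigma\!\left(\tfrac{c+r'}2-m\right)-\nint{\tfrac{2c-2u}3}
 +\nint{\tfrac{8c+4l'}5}-\nint{\tfrac{8c-4l'}5}.
\end{align*}
Define $N_{m'},N_{s'},N_{r'},N_{l'}$ by exchanging $m,s,r,l$ with
$m',s',r',l'$. Direct substitution gives
\begin{equation}\label{sym}
N_e(z+w,c+w_e)=N_e(z,c)+30,\qquad N_e(-z,-c)=-N_e(z,c).
\end{equation}
Moreover, each $N_e$ is non-decreasing as $c$ runs through the levels of type
$e$. This needs comment only for $N_l$ and $N_{l'}$. When $c$ grows by $1$ in
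$N_l$, the first term grows by $3$. Each of $-\nint{(c-l)/2}$ and
$-\nint{(2c-2u)/3}$ drops by at most $1$, and so does the sum of the last two
terms. No other term drops.

\begin{lem}\label{count}
There is a constant $\delta>0$ with the following property. Let $z=kw+\zeta$
with $\zeta\in\cZ$, and let $L\in\cP$ have type $e$ and level $c$, where
$|c-kw_e|\leq\delta k$. Then $n_{\cB(z)}(L)=N_e(z,c)$. Hence, by \eqref{sym},
\begin{equation}\label{reduce}
n_{\cB(z)}(L)-h(z)=N_e(\zeta,c-kw_e)-h(\zeta).
\end{equation}
\end{lem}

\begin{proof}
By symmetry we may assume that $L$ is $x=c$, $x+y=c$ or $2x+y=c$. Parametrize
$L$ by $y$ in the first case and by $x$ in the other two. Sort the intersection
points by the class of $Y$, respectively $X$, modulo $\bZ$. The lines of
$\cB(z)$ of one direction and one type cut out all points of certain classes in
an interval.

The table lists these intervals in units of $k/2$, for $c=kw_e$ and neglecting
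$\zeta$. The subscript is the type of the cutting lines.

{\small
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{p{0.15\textwidth}p{0.47\textwidth}p{0.27\textwidth}}
\hline
class & intervals & number of points\\
\hline
\endhead
\multicolumn{3}{l}{\emph{Type $m$: $x=c$, at $7$ units.}}\\*
$Y\equiv0$ & $[-7,7]_{m'}$, $\pm[1,13]_p$, $\pm[9,19]_l$, $\pm[1,6]_{l'}$
 & $4c+2l$\\
$Y\equiv\hf$ & $[-3,3]_{s'}$, $\pm[1,6]_{l'}$, $\pm[5,9]_u$ & $2c+2u$\\
$Y\equiv\pm\frac13$ & $[-1,1]_{r'}$ & $4r'$\\
\hline
\multicolumn{3}{l}{\emph{Type $s$: $x=c$, at $3$ units.}}\\*
$Y\equiv0$ & $[-7,7]_{m'}$, $\pm[1,5]_u$, $\pm[1,11]_l$ & $4c+2l$\\
$Y\equiv\hf$ & $[-3,3]_{s'}$, $\pm[-3,9]_p$ & $2c+2p$\\
$Y\equiv\pm\frac14$ & $\pm[-1,4]_{l'}$ & $2c+2l'$\\
$Y\equiv\pm\frac13$ & $[-1,1]_{r'}$ & $4r'$\\
\hline
\multicolumn{3}{l}{\emph{Type $r$: $x=c$, at $1$ unit.}}\\*
$Y\equiv0$ & $[-7,7]_{m'}$ & $2m'$\\
$Y\equiv\hf$ & $[-3,3]_{s'}$ & $2s'$\\
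$Y\equiv X$ & $[-1,1]_{r'}$, $[-5,7]_p$, $[-7,3]_l$, $[-3,2]_{l'}$
 & $3c+p+l$\\
$Y\equiv X+\hf$ & $[-1,3]_u$, $[-3,2]_{l'}$ & $\nint{\frac{3c+l'}2+u}$\\
\multicolumn{3}{l}{The classes $-X$ and $-X+\hf$ are the mirror images of the
last two.}\\
\hline
\multicolumn{3}{l}{\emph{Type $p$: $x+y=c$, at $6$ units.}}\\*
$X\equiv0$ & $[-11,-1]_l$, $[-7,7]_m$, $[-1,13]_{m'}$, $[7,17]_{l'}$,
 $[0,6]_p$, $[\frac13,\frac{11}3]_l$, $[\frac73,\frac{17}3]_{l'}$
 & $3c+l+l'$\\
$X\equiv\hf$ & $[-3,3]_s$, $[0,6]_p$, $[3,9]_{s'}$ & $c+s+s'$\\
$X\equiv\pm\frac14$ & $[2,4]_u$ & $2u$\\
$X\equiv\pm\frac13$ & $[-1,1]_r$, $[\frac13,\frac{11}3]_l$,
 $[\frac73,\frac{17}3]_{l'}$, $[5,7]_{r'}$ & $2c+2r+2r'$\\
\hline
\multicolumn{3}{l}{\emph{Type $u$: $x+y=c$, at $2$ units.}}\\*
$X\equiv\pm\frac14$ & $[-2,4]_p$ & $2p$\\
$X\equiv0$ & $[-7,7]_m$, $[-1,9]_{l'}$, $[-1,5]_{s'}$, $[0,2]_u$,
 $[-\frac13,3]_{l'}$ & $2c+m+l'$\\
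$X\equiv\pm\frac13$ & $[-1,1]_r$, $[-\frac13,3]_{l'}$
 & $2r+\nint{\frac{4c+2l'}3}$\\
\multicolumn{3}{l}{The classes $\hf$ and $\pm\frac16$ arise from the last two
rows by exchanging $x$ and $y$.}\\
\hline
\multicolumn{3}{l}{\emph{Type $l$: $2x+y=c$, at $5$ units.}}\\*
$X\equiv0$ & $[-7,7]_m$, $[-1,11]_p$, $[-1,6]_{m'}$,
 $[-\frac13,\frac{11}3]_p$, $[0,\frac52]_l$, $[\frac53,5]_{l'}$, $[1,3]_{l'}$
 & $c+m+p$\\
$X\equiv\hf$ & $[-3,3]_s$, $[-1,6]_{m'}$, $[3,7]_u$, $[1,\frac73]_u$,
 $[0,\frac52]_l$ & $c+s+u$\\
$X\equiv\pm\frac14$ & $[0,\frac52]_l$, $[1,4]_{s'}$
 & $c+s'-\nint{\frac{c-l}2}$\\
$X\equiv\pm\frac13$ & $[-1,1]_r$, $[-\frac13,\frac{11}3]_p$,
 $[\frac53,5]_{l'}$, $[2,3]_{r'}$ & $2r+\nint{\frac{4c+2l'}3}$\\
$X\equiv\pm\frac16$ & $[1,\frac73]_u$, $[2,3]_{r'}$
 & $2m+\sigma(\frac{c+r'}2-m)$ $-\nint{\frac{2c-2u}3}$\\
$X\equiv\pm\frac15,\pm\frac25$ & $[1,3]_{l'}$
 & $\nint{\frac{8c+4l'}5}-\nint{\frac{8c-4l'}5}$\\
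\hline
\end{longtable}}

In every row the interiors of the intervals have connected union, and each end
of the union belongs to just one interval. This pattern persists for $\delta$
small and $k$ large. So in each row we have to count the points of the given
classes between two known ends, and the result is in the last column. The
entries without brackets are immediate from the definitions of $I(e)$ and
$T(m,r)$. The others are obtained as follows.

For type $r$, the points are $y=c+u-\hf-i$, where $i\in\bZ_{\geq0}$ and
$y\geq-(c+l'-\hf)/2$. Their number is $\lfloor t+\frac14\rfloor$ with
$t=(3c+l')/2+u$. This equals $\nint t$ because $t\in\frac14+\hf\bZ$.

For type $l$ and $X\equiv\pm\frac14$, the value $4x$ runs over the odd integers
in $[c-l+\hf,\,2c+2s'-1]$. Their number is
$c+s'-\lfloor\frac{c-l}2+\frac14\rfloor$, and the same remark applies.

For $X\equiv\pm\frac13$ in types $u$ and $l$, there are $2r$ points with $x<0$.
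The remaining points have $3x\in(0,2c+l')$, and Lemma \ref{nearest} counts them,
with $\Gamma=m+\hf+\bZ$. The same lemma counts the fifths, for which
$5x\in(2c-l',2c+l')$.

Finally, $X\equiv\pm\frac16$ means $x\equiv m\pm\frac13$. There are
$2m+\sigma(t-m)$ such points in $(0,t)$, and the upper end is $t=(c+r')/2$. We
discard those with $3x<c-u$, which Lemma \ref{nearest} counts with
$\Gamma=m+\bZ$.

Summing the last column gives $N_e(z,c)$ in each case.
\end{proof}

\subsection{Characteristic polynomial of $\cA_k^\pm$}
We prove (1) of Proposition \ref{Descrip}. For $\zeta\in\cZ$, write
$q_k(\zeta)=q(\cB(kw+\zeta))$.

An \emph{elementary move} $\zeta\to\zeta'$ in $\cZ$ raises one entry $e$, by
$\hf$ if $e\in\{r,r'\}$ and by $1$ otherwise. It passes exactly one level $c$ of
type $e$. It adds $j=2$ lines to $\cB(kw+\zeta)$ if these are parallel to an
axis, and $j=4$ lines otherwise. The new lines are mirror images of each other.
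They meet one another only on the axes, which are already present. Hence each of
them has the same intersection number before and after the move, so that
$N_e(\zeta,c)=N_e(\zeta',c)$. As $h$ grows by $j/2$, \eqref{reduce} gives
\begin{equation}\label{move}
q_k(\zeta')-q_k(\zeta)=j\bigl(N_e(\zeta,c)-h(\zeta)\bigr)-\frac{j^2}4 .
\end{equation}
Any two vectors of $\cZ$ are connected by elementary moves and their inverses.

\begin{lem}\label{base}
We have $q_k(-\zeta)=q_k(\zeta)$ for all $\zeta\in\cZ$, and $q_k(z_0)=-4$.
\end{lem}

\begin{proof}
If $\zeta\to\zeta'$ is an elementary move, then so is $-\zeta'\to-\zeta$. By
\eqref{sym} and $h(-\zeta')=-h(\zeta)-j/2$, the right-hand sides of \eqref{move}
for these two moves are opposite. Therefore $q_k(\zeta)-q_k(-\zeta)$ is constant
on $\cZ$. It is also an odd function of $\zeta$, so it vanishes.

By \eqref{move}, the difference $q_k(\zeta)-q_k(z_0)$ does not depend on $k$.
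Exchanging $x$ and $y$ carries $\cB((k+1)w+z_0)$ to $\cB(kw+\zeta)$ with
\[
\zeta=(4,\tfrac32,\hf;\ \tfrac72,2,\hf;\ 3,\tfrac32;\ \tfrac52,3)\in\cZ .
\]
Thus $q_{k+1}(z_0)-q_k(z_0)$ is constant, and $q_k(z_0)=\alpha+\beta k$ for
some constants $\alpha,\beta$.

Now let $k$ be even. In the coordinates $x,y$, the arrangement $\cP$ containing
$\cB(kw\pm z_0)$ is then independent of $k$. A line of $\cP$ of type $e$ belongs
to $\cB(kw+z_0)$ if and only if $|c|\leq kw_e$, and to $\cB(kw-z_0)$ if and only
if $|c|<kw_e$. The intersection points of $\cP$ form finitely many cosets
$v+\bZ^2$. Fix one of them. The lines of $\cP$ through its points have fixed
directions and types, which define closed strips $S_1,\ldots,S_\nu$ symmetric
about the origin, namely $|c|\leq w_e$. For $P\in v+\bZ^2$ we have
\[
\max(|\cB(kw+z_0)_P|-1,0)=
\sum_{\substack{J\subset\{1,\ldots,\nu\}\\|J|\geq2}}
(-1)^{|J|}\,\mathbf 1_{k\Pi_J}(P),\qquad \Pi_J=\bigcap_{i\in J}S_i .
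\]
The same formula holds for $\cB(kw-z_0)$ with the interiors of the $k\Pi_J$.

The $\Pi_J$ are rational polygons symmetric about the origin. Choose an even
$D>0$ such that all the $D\Pi_J$, for all cosets, have vertices in $\bZ^2$.
Exactly six lines of $\cP$ pass through the origin, namely $x=0$, $y=0$,
$x\pm y=0$ and $2x\pm y=0$. So the signs $(-1)^{|J|}$ for the coset $\bZ^2$ add
up to $5$. By Lemma \ref{pick} there is a constant $\gamma$ such that
\[
b_2(\cB(kw+z_0))+b_2(\cB(kw-z_0))=\gamma k^2+10
\]
for all large $k\in D\bZ$. Subtracting $(30k+3)^2+(30k-3)^2$, we obtain
\[
2(\alpha+\beta k)=q_k(z_0)+q_k(-z_0)=(\gamma-1800)k^2-8
\]
for infinitely many $k$. Hence $\alpha=-4$ and $\beta=0$.
\end{proof}

Starting from $z_0$, we now change one entry at a time and apply \eqref{move}.
In each row below, $h$ is evaluated at the smaller of the two vectors, and the
last column is the value of $q_k$ after the change.
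\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc|rl}
\text{change}& j& c& N_e& h& q_k&\\
\hline
m:\ 0\to1&2&\hf&5&3&-1\\
p:\ 0\to1&4&\hf&5&4&-1\\
l':\ 0\to1&4&\hf&7&6&-1\\
r:\ 0\to\hf&2&\frac16&7&8&-4\\
u:\ \hf\to-\hf&4&0&7&7&0\\
l:\ \hf\to-\hf&4&0&6&5&0&\text{(this is $z_1$)}\\
p:\ 1\to0&4&\hf&4&3&0\\
u:\ -\hf\to\hf&4&0&4&3&0&\text{(this is $z_2$)}
\end{array}
\]
Together with Lemma \ref{base}, this shows that
\begin{equation}\label{zero}
q_k(\pm z_1)=q_k(\pm z_2)=0,
\end{equation}
and (1) follows.

\subsection{Freeness of $\cA_k^\pm$}
We prove (2) of Proposition \ref{Descrip}. The vectors $z_1$ and $z_2$ differ
only in $p$ and $u$, and they have the same sum $p+u$. Hence
$\cB'=\cB(kw\pm z_2)$ has as many lines as $\cB_k^\pm$ in every direction.
The line $L\colon y=7k/2$ has type $m'$, and
\[
N_{m'}(\pm z_2,0)=\pm5=h(\pm z_2).
\]
So $n_{\cB'}(L)=h_k^\pm$ by \eqref{reduce}. In view of \eqref{zero}, Lemma
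\ref{criterion} (1) shows that $\cA_k^\pm$ is free with exponents
$(1,h_k^\pm,h_k^\pm)$.

\subsection{Non-recursive freeness of $\cA_k^\pm$}
We prove (3) of Proposition \ref{Descrip}. Write $\cB=\cB_k^\pm$, $h=h_k^\pm$
and $n(L)=n_\cB(L)$. For lines of $\cP$ we may assume by symmetry that the level
is non-negative.

\begin{step}\label{near}
We treat the lines of $\cP$ with $|c-kw_e|\leq\delta k$.
\end{step}
Let $c_-<c_+$ be the two levels of type $e$ adjacent to the entry $(z_1)_e$.
Evaluating $N_e$ gives the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|rrrrrrrrrr}
e& m& s& r& m'& s'& r'& p& u& l& l'\\
\hline
c_-&\hf&0&\frac16&0&-\hf&-\frac13&\hf&-1&-1&\hf\\
c_+&\frac32&1&\frac56&1&\hf&\frac13&\frac32&0&0&\frac32\\
\hline
N_e(z_1,c_-)&1&3&3&3&1&3&4&-2&-1&2\\
N_e(z_1,c_+)&7&11&9&9&9&9&10&6&6&8
\end{array}
\]
In every column, $N_e(z_1,c_-)<5<N_e(z_1,c_+)$. Since $N_e$ is non-decreasing in
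$c$, it never takes the value $h(z_1)=5$ at $z_1$. By \eqref{sym}, it never
takes the value $h(-z_1)=-5$ at $-z_1$. Thus $n(L)\neq h$ by \eqref{reduce}.

\begin{step}
We treat the other lines of $\cP$.
\end{step}
Let $L$ have type $e$ and level $c=\gamma k$, where $\gamma\geq0$. The classes
in the proof of Lemma \ref{count} do not depend on $c$. Up to a bounded error at
its ends, each interval there has the form
$k[\lambda\gamma-\rho,\lambda\gamma+\rho]$ with constants $\lambda$ and $\rho$.
Consequently $n(L)=k\nu_e(\gamma)+O(1)$ uniformly in $\gamma$, where $\nu_e$ is
the sum, over the classes, of the measure of the union of these intervals for
$k=1$.

By Lemma \ref{intervals}, $\nu_e$ is non-decreasing. By Lemma \ref{count}, it is
linear with positive slope on $[w_e-\delta,w_e+\delta]$, and $\nu_e(w_e)=30$.
Hence $|\nu_e(\gamma)-30|$ is bounded below by a positive constant for
$|\gamma-w_e|\geq\delta$. Since $h=30k\pm5$, we get $n(L)\neq h$.

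\medskip
It remains to consider lines $L\notin\cP$, and we shall show that $n(L)>h$ for
all of them. We say that a set of parallel lines of $\cB$ gives \emph{weight}
$\lambda$ to a class of points of $L$ if it meets that class in
$\lambda k+O(1)$ points. Choose some distinct classes and one weight for each.
Then $n(L)$ is at least $k$ times the sum of these weights, up to $O(1)$. The
weights depend only on $\cP$ and $w$. They are therefore unaffected by changing
the signs of $X$ and $Y$ or by exchanging $X$ and $Y$.

\begin{step}
We show that $n(L)\geq31k-O(1)$ if $L\notin\cP$ is parallel to a line of $\cP$.
\end{step}
There are three cases. In each, $C\in\bC$, classes are taken in $\bC/\bZ$, and
the error term is independent of $C$.

Let $L$ be $X=C$ with $2C,3C\notin\bZ$. For the coordinate $Y$, the class $0$
has weight $7$, the classes $\pm C$ have weight $6$, the classes $\pm2C$ have
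weight $5$, and the four classes in $\pm C/2+\hf\bZ$ have weight $\frac52$. The
sum is $39$. These classes are distinct unless $4C\in\bZ$ or $5C\in\bZ$. The two
exceptions exclude each other, and in each of them we lose $5$.

Let $L$ be $X+Y=C$ with $2C\notin\bZ$, and use the coordinate $X$. The types
$m,s$ give total weight $10$ to $\hf\bZ$. The types $m',s'$ give total weight
$10$ to $C+\hf\bZ$, and the types $p,u$ give total weight $8$ to
$C/2+\frac14\bZ$. These classes are distinct. If $6C\notin\bZ$, the four classes
$\pm\frac13$ and $C\pm\frac13$ are new and have weight $1$ each, so we reach
$32$. If $6C\in\bZ$, the lines of type $l$ parallel to $2X-Y=0$ give total
weight $5$ to $C/3+\frac13\bZ$. These classes are new because their orders are
divisible by $9$, and we reach $33$.

Let $L$ be $2X+Y=C$ with $C\notin\bZ$, and use the coordinate $X$. The lines on
which $X$, $Y$, $X+Y$, $X-Y$, $2X-Y$ are integers give total weights
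$7,7,6,6,5$ to
\[
\bZ,\qquad \tfrac C2+\hf\bZ,\qquad C+\bZ,\qquad \tfrac C3+\tfrac13\bZ,\qquad
\tfrac C4+\tfrac14\bZ,
\]
respectively. The sum is $31$, and the classes are distinct unless $2C\in\bZ$ or
$3C\in\bZ$. If $2C\in\bZ$, we lose $2$ at the class $C$ and regain $2$ from the
new classes $\pm\frac13$. If $3C\in\bZ$, we lose $\frac54$ at the class $C$ and
gain $3$ from the new class $\hf$.

\begin{step}\label{oblique}
We reduce the remaining lines to an arithmetic inequality.
\end{step}
Suppose that $L$ is parallel to no line of $\cP$. All intersection points of
$\cB$ are rational, and each lies on at most eight lines. If $L$ contains at
most one rational point, then $n(L)\geq|\cB|-7>h$. Otherwise
$L=P_0+\bC v$, where $P_0\in\bQ^2$ and $v=(a,b)$ is a primitive integer vector.

The intersection points of $\cB$ have bounded denominators and lie in a square
of side $O(k)$. So $L$ contains $O(1+k/|v|)$ of them, and
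$n(L)\geq60k-O(1+k/|v|)$. This exceeds $h$ once $|v|$ is larger than an absolute
constant. Only finitely many $v$ remain, so we may fix $v$ and let error terms
depend on it.

Consider the fourteen linear forms $f$ and the numbers $W_f$ given by
\[
\begin{array}{c|cccccc}
f& X,\ Y& 2X,\ 2Y& 3X,\ 3Y& X\pm Y& 2(X\pm Y)& 2X\pm Y,\ X\pm2Y\\
\hline
W_f&7&6&3&6&4&5
\end{array}
\]
The arrangement $\cB$ contains the lines $f=i$ for $W_fk+O(1)$ consecutive
integers $i$. Classify the points $P_0+\tau v$ by $\tau$ modulo $\bZ$. These
lines then give weight $W_f/|f(v)|$ to each class in a coset of the subgroup of
order $|f(v)|$ of $\bQ/\bZ$. For each $\lambda>0$, apply Lemma \ref{rogers} to
the forms with $W_f/|f(v)|>\lambda$, and integrate over $\lambda$. We obtain,
uniformly in $P_0$,
\[
n(L)\geq k\Lambda(v)-O(1),\qquad
\Lambda(v)=\sum_{d\geq1}\varphi(d)\lambda_d,\qquad
\lambda_d=\max_{f\,:\,d\mid f(v)}\frac{W_f}{|f(v)|}.
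\]
Here $\varphi$ is Euler's function, and an empty maximum is $0$. It therefore
suffices to prove that $\Lambda(v)>30$.

\begin{step}
We show that $\Lambda(v)>30$ for every $v$ in Step \ref{oblique}.
\end{step}
By symmetry we may assume $0<a<b$, and we have $(a,b)\neq(1,2)$. Consider the
five groups of forms
\[
\{X,2X,3X\},\quad\{Y,2Y,3Y\},\quad\{X+Y,2(X+Y)\},\quad\{2X+Y\},\quad\{X+2Y\}.
\]
If only one group is used in the definition of $\Lambda$, the sum is $12$, $12$,
$8$, $5$ and $5$, respectively. Since $\gcd(a,b)=1$, an integer $d$ that divides
values $f(v)$ from two different groups belongs to $\{1,2,3,4,6\}$. It divides
$6$ if both groups are among the first three. So we may keep all terms from the
first group, the terms with $d\nmid6$ from the second and third, and the terms
with $d\notin\{1,2,3,4,6\}$ from the last two. This gives
\begin{equation}\label{five}
\Lambda(v)\geq12+g_1(b)+g_2(a+b)+g_3(2a+b)+g_3(a+2b).
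\end{equation}
Here, according as $\gcd(t,6)=1,2,3,6$,
\begin{align*}
g_1(t)&=12-\tfrac{12}t,\ \ 12-\tfrac{18}t,\ \ 12-\tfrac{30}t,\ \ 12-\tfrac{42}t,\\
g_2(t)&=8-\tfrac8t,\ \ 8-\tfrac{12}t,\ \ 8-\tfrac{24}t,\ \ 8-\tfrac{36}t,
\end{align*}
and $g_3(t)=5-\frac5t\sum_d\varphi(d)$, the sum being over the divisors $d$ of
$t$ in $\{1,2,3,4,6\}$.

For $t\geq5$ with $t\neq6$, we have $g_1(t)\geq\frac{17}2$ and $g_2(t)\geq5$. If
in addition $t\neq12$, then $g_3(t)\geq\frac52$. Hence \eqref{five} yields
$\Lambda(v)\geq30.5$, except possibly when $b\in\{3,4,6\}$, $a+b=6$, $2a+b=12$
or $a+2b=12$. This leaves nine vectors. For six of them the right-hand side of
\eqref{five}, rounded down, is as follows.
\[
\begin{array}{c|cccccc}
(a,b)&(3,4)&(1,5)&(2,5)&(1,6)&(5,6)&(1,10)\\
\hline
&34.9&32.4&33.4&30.9&32.7&35.4
\end{array}
\]
For the other three we compute the first nine terms of $\Lambda(v)$ directly.
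\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc|c}
(a,b)&\lambda_1&\lambda_2&\lambda_3&\lambda_4&\lambda_5&\lambda_6&
\lambda_7&\lambda_8&\lambda_9&\sum_{d\leq9}\varphi(d)\lambda_d\\
\hline
(1,3)&7&3&\frac73&\frac32&1&1&\frac57&\frac12&\frac13&>31.9\\
(2,3)&6&\frac72&\frac73&\frac32&\frac65&1&\frac57&\frac58&\frac13&>32.7\\
(1,4)&7&3&2&\frac74&\frac65&\frac56&\frac57&\frac34&\frac59&>34.5
\end{array}
\]
Thus $\Lambda(v)>30$ in all cases.

\medskip
Steps 1--5 show that $n(L)\neq h$ for every affine line $L$. This completes the
proof of Proposition \ref{Descrip}, and with it that of Theorem \ref{Main}.

\end{document}
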